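# Uniform controllability in perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a viscous incompressible fluid flowing past many small no-slip obstacles can be brought exactly to rest, by a force acting in a small open set, at a cost that does not depend on the number of obstacles. We give a positive answer for the Navier–Stokes equations on the three-dimensional torus, in any given time and for data of any given energy, in two situations. In the first, the holes are placed arbitrarily at mutual distance at least $\varepsilon$, and their size is at most of the critical order $\varepsilon^3$. The same control can then carry most of a given patch of fluid to a given target. In the second, the holes are periodic and have size $\varepsilon^\alpha$ for some $\alpha>2$. This reaches into the Darcy regime $\alpha<3$, where the cost tends to zero exponentially fast. For arbitrary positions, the order $\varepsilon^3$ is optimal for the Stokes system. The proofs rest on Carleman estimates that are uniform in the perforation. At low frequency we fill the holes, and at high frequency we place each of them at the bottom of a small well of the weight.

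**Contents.** 1. Introduction. 2. Uniform controllability in arbitrarily perforated domains. 3. Uniform controllability in fully perforated domains. A. Carleman estimates. B. Stokes equations and flows.

## 1. Introduction

A basic question in the control of fluids is whether a localized force can bring a fluid exactly to rest in a prescribed time. For the Navier–Stokes equations with the no-slip condition, small data are treated in [Ima01, FGIP04], and the short-time cost for the Stokes system is estimated in [CSL16]. Large data are the subject of a question of J.-L. Lions. Coron's return method [Cor96] has given positive answers on closed surfaces [CF96], under Navier conditions [CMS20], and in a rectangle with an additional small distributed force [CMSZ19]. The companion problem of Lagrangian controllability asks to move a given patch of particles [GH12].

Higaki, Liao and Sueur [HLS25] brought no-slip boundaries into the Lagrangian problem by taking them small and numerous. In a torus perforated by holes of size $\varepsilon^\alpha$ at distance $\varepsilon$, they move most of a patch to a target. Their control is designed for the homogenized equations of [Hof23]. Its size is a negative power of $\varepsilon$, the time is a power of $\varepsilon$, and the final velocity is not prescribed.

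Such a control ignores the homogenization error, so it gives approximate results. An exact result requires observing every scale from the control zone, down to the scale of the holes. The question is then whether the cost stays bounded as $\varepsilon\to0$. For the heat equation it appears in Zuazua's list of open problems [Zua07]. Related works concern approximate controllability in perforated domains [DN01], waves in domains with small holes [CDZ92], and oscillating coefficients in one dimension [LZ02]. We know of no earlier uniform null controllability result for fluids in perforated domains. Nor do we know one for holes above the critical size $\varepsilon^3$, at which the Brinkman friction appears [CM82, All90].

The difficulty is geometric. A classical Carleman weight must increase away from each hole and have no critical point outside the control zone. With $\varepsilon^{-3}$ holes, the usual construction gives no useful bound. Propagating smallness from cell to cell gives a constant that is doubly exponential in $1/\varepsilon$. For fluids, one must also deal with the pressure and with the absence of a boundary condition for the vorticity.

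In this paper we prove small-time global null controllability of the Navier–Stokes equations, with a cost uniform in the perforation. We treat arbitrary arrangements up to the critical size, and periodic arrangements of size $\varepsilon^\alpha$ for every $\alpha>2$. The main observation is that a small power of the distance to a point is convex in the mean on every two-dimensional plane. One can therefore dig a well in the weight around each hole without losing pseudoconvexity. An energy estimate at the bottom of the well replaces all boundary Carleman estimates.

Section 2 treats arbitrary arrangements and contains Theorems 2.1 and 2.2. Section 3 treats periodic arrangements and contains Theorem 3.1. Appendix A proves the scalar Carleman estimates that we use. Appendix B lists standard facts on the Stokes equations and on flows.

## 2. Uniform controllability in arbitrarily perforated domains

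We study the system
$$
\begin{cases}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=F,\quad \nabla\cdot u=0&\text{in }(0,T)\times\Omega^\varepsilon,\\
u=0&\text{on }(0,T)\times\partial\Omega^\varepsilon,\\
u(0)=u_0,
\end{cases}\tag{2.1}
$$
and the Stokes system, obtained by deleting $u\cdot\nabla u$. We take $0<T\le1$. This is no restriction, since a fluid at rest stays at rest.

- **Definition of the perforated domain $\Omega^\varepsilon$.** Fix a compact set $\mathcal T\subset B_1(0)$ with smooth boundary, homeomorphic to a closed ball, with $0$ in its interior. Take points $x_i\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$ at mutual distance at least $\varepsilon$, sizes $0<r_i\le r$, and rotations $Q_i$. Set
$$\mathcal T_i=x_i+r_iQ_i\mathcal T,\qquad \Omega^\varepsilon=\mathbb T^3\setminus\bigcup_i\mathcal T_i,\qquad \mu=\frac r{\varepsilon^3}.$$

- **Definition of the control zone $\Omega_c$.** This is any fixed nonempty open subset of $\mathbb T^3$. It may contain holes. A control is a field $F\in L^2((0,T)\times\Omega^\varepsilon)$ that vanishes outside $\Omega_c$.

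- **Definition of the cost $\mathcal K(T)$.** Let $V$ be the space of divergence-free fields in $H^1(\mathbb T^3)$ that vanish on the holes, and let $H$ be its closure in $L^2$. The Stokes operator $A$ is the self-adjoint operator on $H$ given by the form $\int\nabla u:\nabla v$ on $V$. We denote by $\mathcal K(T)$ the least constant such that the Stokes system can be steered from any $u_0\in H$ to $u(T)=0$ with $\|F\|_{L^2}\le\mathcal K(T)\|u_0\|_{L^2}$.

**Theorem 2.1.** *Let $\alpha>2$. There are $\varepsilon_0,C,\kappa>0$, depending only on $\alpha,\mathcal T,\Omega_c$, such that every perforated domain with $\varepsilon\le\varepsilon_0$ and $r\le\varepsilon^\alpha$ satisfies*
$$\mathcal K(T)\le\exp\big(C(T^{-\kappa}+\mu)\big),\qquad 0<T\le1 .$$

The next theorem concerns large data for (2.1). Leray–Hopf solutions and their flows are recalled in Appendix B.

**Theorem 2.2.** *Let $0<T\le 1$ and $M,\Lambda,\eta>0$. Let $P_0,P_1\subset\mathbb T^3$ be measurable sets of equal volume. There are $\varepsilon_1,C>0$ with the following property. For every perforated domain with $\varepsilon\le\varepsilon_1$ and $r\le\Lambda\varepsilon^3$, and every $u_0\in H$ with $\|u_0\|_{L^2}\le M$, there are a control $F$ and a Leray–Hopf solution $u$ of (2.1), with flow $\Phi$, such that*
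$$\|F\|_{L^2}\le C,\qquad u(T)=0,\qquad \big|\{x\in P_0:\Phi(T,x)\notin P_1\}\big|\le\eta .$$

**Remark 2.3.**

(i) Theorem 2.2 covers both geometries of [HLS25] when $\alpha\ge3$, including the Brinkman case $\alpha=3$. The time is arbitrary, the cost is bounded, and the fluid ends at rest. Unlike [HLS25], we let the patch cross the control zone.

(ii) The control depends on the holes, but its bound does not. The constant in Theorem 2.2 is obtained by compactness. As in [CMS20], the statement asserts the existence of one Leray–Hopf solution.

(iii) For arbitrary arrangements, $\mathcal K(T)$ need not stay bounded when $\mu\to\infty$; see Proposition 3.2.

#### Outlined proof of Theorems 2.1 and 2.2

**Step 1. Low frequencies.** We fill the holes, at the price of a force of relative size $\mu$. We add a variable as in Lebeau–Robbiano [LR95] and apply Carleman estimates to the vorticity and the velocity. For reductions of this kind in unique continuation, see [FL96, LUW10].

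**Step 2. High frequencies.** We dig a well of width about $\varepsilon^2$ around each hole. Each well creates a saddle point, which we avoid by using two weights, as in Burq [Bur98]. The resulting stationary estimate bounds $u$ by $Au$, and we iterate it on the powers of $A$.

**Step 3. Time iteration.** Analyticity in time and the scheme of [LR95] give Theorem 2.1. A second iteration, in the spirit of [LTT13, Mar26], gives a uniform local result for (2.1).

**Step 4. Homogenization and return method.** A fast flow, potential outside $\Omega_c$, carries every particle through $\Omega_c$. There we cancel both the initial velocity and the friction of the holes. This gives Theorem 2.2.

**Notation.** We write $\lesssim$ for inequalities with constants depending only on $\alpha,\mathcal T,\Omega_c$, and $\varepsilon$ is always small. The $L^2$ norm on a set $S$ is $\|\cdot\|_S$, and $\|\cdot\|=\|\cdot\|_{\mathbb T^3}$. We fix the following objects.

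- A smooth function $\theta:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
- A number $0<\delta\le1/4$ with $2+4\delta\le\alpha$, and $\mathfrak p=(2+2\delta)/(2+3\delta)\in(2/3,1)$.
- Balls $B^1\Subset\dots\Subset B^5\Subset\Omega_c$, and a cutoff $\chi_0$ equal to $0$ on $B^3$ and to $1$ outside $B^4$.
- A smooth function $\psi$ on $\mathbb T^3$ whose critical points all lie in $B^1$. It is obtained by moving the critical points of a Morse function with a diffeomorphism. We set $s_0=(\max\psi-\min\psi+1)^{1/2}$.
- The weights $\varphi_0=e^{b\psi}$ and $\tilde\varphi(s,x)=e^{b(\psi(x)-s^2)}$. By (A.1), we can fix $b$ so that they are pseudoconvex for $x\notin B^1$ and $|s|\le s_0+2$.

Let $H_\lambda$ be the span of the eigenfunctions of $A$ with eigenvalue at most $\lambda$. For $u\in H_\lambda$, put
$$O_\lambda(u)=\sum_{k\ge0}(2\lambda)^{-k}\|A^ku\|_{\Omega_c}.$$
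Sections 2.1–2.3 prove the following estimate.

**Proposition 2.4.** *If $r\le\varepsilon^\alpha$, $\lambda\ge1$ and $u\in H_\lambda$, then $\|u\|\le e^{C(\mu+\lambda^{\mathfrak p})}O_\lambda(u)$.*

### 2.1. Filling the holes

Let $4r\le\ell\le\varepsilon/2$ and $B_i=B_\ell(x_i)$. For a divergence-free field $y$ near $x_i$, set
$$Ry=\theta_ry-\operatorname{Bog}(\nabla\theta_r\cdot y),\qquad\theta_r=\theta(|x-x_i|/r),$$
where $\operatorname{Bog}$ is the Bogovskii operator of the annulus $\{r<|x-x_i|<2r\}$. Then $Ry\in H^1_0(B_{2r}(x_i))$ is divergence-free and equals $y$ on $\mathcal T_i$. Moreover,
$$\|\nabla Ry\|\lesssim r^{1/2}\|y\|_{L^\infty(B_{2r}(x_i))}+r\|\nabla y\|_{L^6(B_{2r}(x_i))}.\tag{2.2}$$
If $y$ solves the stationary Stokes system with force $f$ in the whole ball $B_i$, then (B.1) and the Sobolev embeddings give
$$\|\nabla Ry\|\lesssim r^{1/2}\ell^{-3/2}\big(\|y\|_{B_i}+\ell^2\|f\|_{B_i}\big).\tag{2.3}$$

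**Lemma 2.5.** *If $r/\ell$ is small enough, there are linear maps $J:D(A)\to H^2(\mathbb T^3)$ and $G:D(A)\to L^2(\mathbb T^3)$ such that, for some pressure $q$,*
$$-\Delta Ju+\nabla q=Au+Gu,\qquad\nabla\cdot Ju=0\qquad\text{on }\mathbb T^3 .$$
*The fields $Ju-u$ and $Gu$ are supported in the balls $B_i$, and*
$$\ell^{-2}\|Ju-u\|_{B_i}+\|Gu\|_{B_i}\lesssim r\ell^{-3}\big(\|u\|_{B_i}+\ell^2\|Au\|_{B_i}\big).$$

**Proof.** Let $f=Au$, and let $p$ be the pressure of $u$. Let $(U,P)$ solve the Stokes system with force $f$ in the whole ball $B_i$, with $U=u$ on $\partial B_i$. Put $z=u-U$. For the Dirichlet product, $z$ is orthogonal to all divergence-free fields of $H^1_0(B_i)$ that vanish on $\mathcal T_i$. The field $z+RU$ is one of them. Hence
$$\|\nabla z\|_{B_i}\le\|\nabla RU\|\lesssim r^{1/2}\ell^{-3/2}\big(\|U\|_{B_i}+\ell^2\|f\|_{B_i}\big).$$

Next let $y\in H^1_0(B_i)$ solve the Stokes system with force $z$, so that $\|y\|_{B_i}\lesssim\ell^2\|z\|_{B_i}$. Since $y-Ry$ vanishes on $\mathcal T_i$, (2.3) gives
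$$\|z\|_{B_i}^2=\int\nabla y:\nabla z=\int\nabla Ry:\nabla z\lesssim(r\ell)^{1/2}\|z\|_{B_i}\|\nabla z\|_{B_i}.$$
Using $\|U\|_{B_i}\le\|u\|_{B_i}+\|z\|_{B_i}$ and absorbing, we obtain
$$\|z\|_{B_i}\lesssim(r/\ell)\big(\|u\|_{B_i}+\ell^2\|f\|_{B_i}\big).\tag{2.4}$$

Let $\theta_i=\theta(4|x-x_i|/\ell)$. Normalize $P$ so that $p-P$ has mean zero on the annulus $\{\ell/4<|x-x_i|<\ell/2\}$. In $B_i$, define
$$Ju=u-\theta_iz+\operatorname{Bog}(\nabla\theta_i\cdot z),\qquad q=p-\theta_i(p-P).$$
These equal $U$ and $P$ near the hole. The error $Gu$ in the equation is supported in the annulus. Near the annulus, $(z,p-P)$ solves the homogeneous Stokes system. So (B.1) gives $\|Gu\|_{B_i}+\ell^{-2}\|Ju-u\|_{B_i}\lesssim\ell^{-2}\|z\|_{B_i}$, and (2.4) concludes the proof. $\square$

### 2.2. Observation of low frequencies

We prove Proposition 2.4 for $1\le\lambda\le\varepsilon^{-2-3\delta}$. Let $\nu>0$ be a small constant, to be fixed below, and let $C_1\ge16/\nu$ be large. Set
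$$\tau=C_1(\mu+\sqrt\lambda),\qquad \ell=\min\{\varepsilon/2,1/\tau\}.$$
We have $r\mu^2\le\varepsilon^{12\delta}$ and $r\lambda\le\varepsilon^\delta$. Thus $r\tau^2\to0$, and for small $\varepsilon$,
$$r\ell^{-3}\le8\mu+r\tau^3\le\nu\tau,\qquad r/\ell\le\nu,\qquad\ell^2\lambda\le1.\tag{2.5}$$

For $u\in H_\lambda$, $k\ge0$ and $s\in\mathbb R$, let
$$u_k(s)=(2\lambda)^{-k}A^k\cosh(s\sqrt A)\,u,\qquad v_k=Ju_k .$$
Then $\partial_s^2u_k=Au_k=2\lambda u_{k+1}$, and
$$(\partial_s^2+\Delta)v_k-\nabla q_k=g_k,\qquad g_k:=(J-1)Au_k-Gu_k .$$
Write $\mathbf u,\mathbf v,\mathbf g$ for these sequences, and measure them with the norm of square-summable sequences. Lemma 2.5 and (2.5) give, for each $s$,
$$\|\mathbf u-\mathbf v\|_{B_i}\lesssim\nu\|\mathbf u\|_{B_i},\qquad\|\mathbf g\|_{B_i}\lesssim\nu\tau\|\mathbf u\|_{B_i}.$$
Outside these balls, $\mathbf v=\mathbf u$ and $\mathbf g=0$. The weight $E=e^{\tau\tilde\varphi}$ varies by a bounded factor on each $B_i$. So, for small $\nu$, on $Q=\{|s|<s_0+1\}\times\mathbb T^3$,
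$$\|E\mathbf u\|_Q\lesssim\|E\mathbf v\|_Q,\qquad\|E\mathbf g\|_Q\lesssim\nu\tau\|E\mathbf v\|_Q.\tag{2.6}$$

The vorticity $\mathbf w=\operatorname{curl}\mathbf v$ satisfies
$$(\partial_s^2+\Delta)\mathbf w=\operatorname{curl}\mathbf g,\qquad\Delta\mathbf v=-\operatorname{curl}\mathbf w .$$
Let $\chi=\theta(|s|-s_0+1)\chi_0(x)$, and let $Q'$ be the part of $Q$ where $|s|\ge s_0$ or $x\in B^4$. Apply Lemma A.2 to $\chi\mathbf w$ in the variables $(s,x)$, and to $\chi\mathbf v$ in $x$ for each $s$. Write the commutators as $[\Delta,\chi]z=2\nabla\cdot(z\nabla\chi)-z\Delta\chi$. We get
$$\tau^{1/2}\|E\chi\mathbf w\|_Q\lesssim\|E\mathbf g\|_Q+\|E\mathbf w\|_{Q'},$$
$$\tau^{1/2}\|E\chi\mathbf v\|_Q\lesssim\|E\chi\mathbf w\|_Q+\|E(|\mathbf v|+|\mathbf w|)\|_{Q'} .$$
We now fix $\nu$ so small that (2.6) absorbs the term in $\mathbf g$. This leaves
$$\|E\mathbf u\|_Q\lesssim\|E(|\mathbf v|+|\nabla\mathbf v|)\|_{Q'}.\tag{2.7}$$

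By the equation in Lemma 2.5 and (B.1), for $|s|\le s_0+1$,
$$\|\mathbf v(s)\|_{H^1(\mathbb T^3)}\lesssim\tau^2\|\mathbf u(s)\|\lesssim\tau^2e^{(s_0+1)\sqrt\lambda}\|u\|,$$
$$\|\mathbf v(s)\|_{H^1(B^4)}\lesssim\tau^2\|\mathbf u(s)\|_{\Omega_c}\le\tau^2\cosh(s\sqrt{2\lambda})\,O_\lambda(u).$$
The last inequality comes from the power series of $\cosh$.

There are constants $c_1>c_2$ such that $\tilde\varphi\ge c_1$ for $|s|\le1/2$ and $\tilde\varphi\le c_2$ for $|s|\ge s_0$. Also $\|\mathbf u(s)\|\ge\|u\|$ for every $s$. So (2.7) yields
$$e^{c_1\tau}\|u\|\lesssim\tau^2e^{c_2\tau+(s_0+1)\sqrt\lambda}\|u\|+e^{C\tau}O_\lambda(u).$$
For large $C_1$, the first term on the right is absorbed. This proves Proposition 2.4 in this range. $\square$

### 2.3. Observation of high frequencies

Now let $\lambda\ge\varepsilon^{-2-3\delta}$. Set
$$\tau=\lambda^{\mathfrak p}\ge\varepsilon^{-2-2\delta},\qquad m=\varepsilon^{2+\delta},\qquad\gamma=\delta/2,\qquad\rho=\tau^{-1+\delta/8}.$$
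As $\varepsilon\to0$, uniformly in $\lambda$, we have
$$r+\rho=o(m),\qquad m^{1-\gamma}\varepsilon^{\gamma-2}=o(1),\qquad\tau^Ce^{-c\tau\rho}=o(1)\quad\text{for fixed }c,C>0.\tag{2.8}$$

By Alexander's theorem and the disc theorem [Hat, Hir76], there is a diffeomorphism $\Psi$ of $\mathbb R^3$, equal to the identity outside a compact set, that maps $\mathcal T$ onto the closed unit ball. Near $x_i$, define
$$D_i=r_i\big|\Psi\big(Q_i^{-1}(x-x_i)/r_i\big)\big|,\qquad d_i=D_i-r_i .$$
In the fluid, $D_i$ is comparable to $|x-x_i|$, and $d_i$ to $\operatorname{dist}(x,\mathcal T_i)$. We use the layers
$$\Sigma_i(t)=\{0<d_i<t\rho\},\qquad\Sigma(t)=\bigcup_i\Sigma_i(t).$$

#### 2.3.1. Weights with wells

**Lemma 2.6.** *There are smooth functions $\varphi_+,\varphi_-$ on $\Omega^\varepsilon$, bounded uniformly, and balls $O_i^\pm$ of radius comparable to $m$, with the following properties.*

1. *On $\Sigma_i(5)$ we have $\varphi_+=\varphi_-=p_i(d_i)$, with $p_i'\gtrsim1$.*
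2. *The doubled ball $2O_i^\pm$ lies in $\{m/2<|x-x_i|<2m\}$, and $\varphi_\mp\ge\varphi_\pm+cm$ there.*
3. *If $z\in C_c^\infty(\Omega^\varepsilon)$ vanishes on $B^3$, on $\Sigma(1)$ and on all the $O_i^\pm$, then*
$$\tau^{3/2}\|e^{\tau\varphi_\pm}z\|+\tau^{1/2}\|e^{\tau\varphi_\pm}\nabla z\|\lesssim\|e^{\tau\varphi_\pm}\Delta z\|.$$

**Proof.** *The profile.* Fix $R_0>1$ such that $\Psi(y)=y$ whenever $|\Psi(y)|\ge R_0$. Choose a smooth function $h$ on $[1,\infty)$ with $h'>0$, such that

- $h''/h'$ is a large constant on $[1,R_0]$;
- $h''/h'\ge-(1-\gamma)/t$ everywhere;
- $h(t)=t^\gamma/\gamma$ for $t\ge2R_0$.

Then $h(|\Psi|)$ is pseudoconvex outside $\mathcal T$. Where $|\Psi|\le R_0$, this follows from (A.1). Elsewhere the function is radial, and $h''+h'/t\ge\gamma h'/t$.

Put $\Gamma_i=r_i^\gamma h(D_i/r_i)$. It equals $|x-x_i|^\gamma/\gamma$ when $D_i\ge2R_0r_i$. The Hessian of $|y|^\gamma/\gamma$ has eigenvalues $|y|^{\gamma-2}(1,1,\gamma-1)$. Hence
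$$\text{its trace on every two-dimensional plane is at least }\gamma|y|^{\gamma-2}.\tag{2.9}$$

*The weights.* If $x_i\notin B^2$, write $\nabla\varphi_0(x_i)=a_ie_i$ with $|e_i|=1$, so that $1\lesssim a_i\lesssim1$. If $x_i\in B^2$, take $a_i=1$ and any unit vector $e_i$. Choose a unit vector $e_i'\perp e_i$, and let $\zeta_i(y)=\theta(4|y+e_i|)\,e_i'\cdot y$. With small constants $b_1,b_2>0$ and $\xi_i=x-x_i$, define
$$
\varphi_\pm=\varphi_0+\sum_i\Big[a_im^{1-\gamma}\theta\Big(\frac{4|\xi_i|}\varepsilon\Big)\Gamma_i-\theta\Big(\frac{|\xi_i|}{b_1m}\Big)\big(\varphi_0-\varphi_0(x_i)\big)\pm b_2a_im\,\zeta_i\Big(\frac{\xi_i}m\Big)\Big].
$$
The first term is the well. The second flattens $\varphi_0$ near the hole. The third displaces the saddle. The brackets have disjoint supports and are uniformly bounded.

For $|\xi_i|\le b_1m$ we have
$$\varphi_\pm=\varphi_0(x_i)+a_im^{1-\gamma}\Gamma_i.\tag{2.10}$$
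This region contains $\Sigma_i(5)$ by (2.8). The derivative of (2.10) with respect to $d_i$ is comparable to $(m/D_i)^{1-\gamma}$. This proves (1).

*The saddles.* The function $e_i\cdot y+|y|^\gamma/\gamma$ has the single critical point $-e_i$. Its Hessian there is $I-(2-\gamma)e_i\otimes e_i$, which is invertible. For small $b_2$, the function
$$\phi_\pm(y)=e_i\cdot y+|y|^\gamma/\gamma\pm b_2\zeta_i(y)$$
therefore has the single critical point $y_\pm=-e_i\mp b_2e_i'+O(b_2^2)$. At this point, $\phi_\mp-\phi_\pm=2b_2^2+O(b_2^3)$. We take $O_i^\pm=B_{b_3m}(x_i+my_\pm)$ with a small constant $b_3$, and (2) follows.

*Pseudoconvexity.* We apply Lemma A.1 with
$$K=1+\sum_i\theta(4|\xi_i|/\varepsilon)\,k_i,\qquad k_i=m^{1-\gamma}D_i^{\gamma-2},\qquad L=\min\{\varepsilon,\min_iD_i\}.$$
Only holes with $x_i\notin B^2$ matter outside $B^3$. The derivative bounds in (A.2) follow from the scaling of each term. It remains to check $\mathfrak q[\varphi_\pm]\gtrsim K$ and $|\nabla\varphi_\pm|\gtrsim1+KL$. There are three regions.

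(a) *$|\xi_i|\le b_1m$.* Here (2.10) is a rescaling of $h(|\Psi|)$. That function is pseudoconvex and is homogeneous at infinity, which gives both bounds.

(b) *$b_1m\le|\xi_i|\le\varepsilon/4$.* The well is radial, and by (2.9) its Hessian has trace at least $\gamma a_ik_i$ on every plane.

The flattening term is supported in $|\xi_i|\le2b_1m$. Its gradient is $O(1)$ and its Hessian is $O(1/(b_1m))$. Both are smaller than those of the well by a factor $O(b_1^{1-\gamma})$. The Hessian of the third term is $O(b_2k_i)$. So for small $b_1,b_2$, the bracket has trace $\gtrsim k_i$ on every plane.

If $k_i$ exceeds a large constant, this trace dominates $\nabla^2\varphi_0$. Otherwise the bracket has gradient $O(k_i|\xi_i|)=O(\varepsilon)$. Then $\nabla\varphi_\pm$ is close to $\nabla\varphi_0$, and $\varphi_0$ contributes a positive constant to $\mathfrak q[\varphi_\pm]$. In both cases $\mathfrak q[\varphi_\pm]\gtrsim K$.

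For $|\xi_i|\le2b_1m$, the well dominates the gradient. For $|\xi_i|\ge2b_1m$, we have $\nabla\varphi_\pm=a_i\nabla\phi_\pm(\xi_i/m)+O(\varepsilon)$. Thus $|\nabla\varphi_\pm|\gtrsim1+(m/|\xi_i|)^{1-\gamma}\gtrsim 1+KL$ outside $O_i^\pm$.

(c) *The remaining region.* By (2.8), $\varphi_\pm-\varphi_0$ is $o(1)$ in $C^2$, and $K=1+o(1)$. Both bounds follow from those for $\varphi_0$.

Finally, $\tau L|\nabla\varphi_\pm|\gtrsim\tau\rho\to\infty$ on the support of $z$. Lemma A.1 gives (3). $\square$

#### 2.3.2. The bottom of a well

**Lemma 2.7.** *Let $S_i=\Sigma_i(5)\setminus\Sigma_i(4)$. For $u\in D(A)$,*
$$\rho^{-1}\|u\|_{\Sigma_i(4)}+\|\nabla u\|_{\Sigma_i(4)}\lesssim\rho\|Au\|_{\Sigma_i(5)}+\tau^C\|u\|_{H^1(S_i)}.$$

**Proof.** Let $\tilde\theta=\theta(d_i/\rho-3)$. Since $\tilde\theta u\in H^1_0(\Sigma_i(5))$, the function $\nabla\tilde\theta\cdot u$ has mean zero on $S_i$.

The shell $S_i$ is the image of a fixed round shell by a radial map followed by a rescaling of $\Psi^{-1}$. This diffeomorphism and its inverse have derivatives of order at most two bounded by a fixed power of $\tau$. Transporting the Bogovskii operator by the Piola transform, we find $\beta\in H^1_0(S_i)$ with
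$$\nabla\cdot\beta=\nabla\tilde\theta\cdot u,\qquad\|\beta\|_{H^1}\le\tau^C\|u\|_{S_i}.$$

The field $y=\tilde\theta u-\beta$ belongs to $V\cap H^1_0(\Sigma_i(5))$ and equals $u$ on $\Sigma_i(4)$. Poincaré's inequality across the layer gives $\|y\|\lesssim\rho\|\nabla y\|$. Testing the equation of $u$ with $y$,
$$\|\nabla y\|^2=\int Au\cdot y+\int_{S_i}\nabla(y-u):\nabla y\lesssim\big(\rho\|Au\|_{\Sigma_i(5)}+\tau^C\|u\|_{H^1(S_i)}\big)\|\nabla y\| .$$
The lemma follows. $\square$

#### 2.3.3. The stationary estimate

Let $E_\pm=e^{\tau\varphi_\pm}$, $E=\max\{E_+,E_-\}$ and $W_i=e^{\tau p_i(3\rho)}$. Define $W=W_i$ on $\Sigma_i(3)$, and $W=E$ outside $\Sigma(3)$. For $u\in V$, put
$$\mathcal N(u)=\|E\operatorname{curl}u\|_{\Omega^\varepsilon\setminus\Sigma(1)}+\tau^{1/2}\|Wu\|.$$
Since the weights are bounded,
$$e^{-C\tau}\|u\|\le\mathcal N(u)\le e^{C\tau}\|u\|_{H^1}.\tag{2.11}$$
We claim that, for $u\in H_\lambda$ and $f=Au$,
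$$\mathcal N(u)\lesssim\tau^{-3/2}\mathcal N(f)+\mathcal O,\qquad\mathcal O:=e^{C\tau}\big(\|u\|_{\Omega_c}+\|f\|_{\Omega_c}\big).\tag{2.12}$$

Let $w=\operatorname{curl}u$, so that $\Delta w=-\operatorname{curl}f$ and $\Delta u=-\operatorname{curl}w$ in $\Omega^\varepsilon$. Set
$$X=\tau^{3/2}\|Ew\|+\tau^{1/2}\|E\nabla w\|+\tau^2\|Eu\|+\tau\|E\nabla u\|,$$
with all four norms taken on $\Omega^\varepsilon\setminus\Sigma(2)$. Let $\omega_\tau$ denote any quantity of the form $\tau^Ce^{-c\tau\rho}$, and let $\mathcal U=|u|+|\nabla u|+|\nabla w|$.

*The layers.* By Lemma 2.6 (1), we have $W\ge W_i$ on $\Sigma_i(5)$, $W_i\le e^{-c\tau\rho}E$ on $S_i$, and $E\le e^{-c\tau\rho}W_i$ on $\Sigma_i(2)$. Multiply Lemma 2.7 by $W_i$ and sum the squares. This gives
$$\|Wu\|_{\Sigma(3)}\lesssim\rho^2\|Wf\|+\omega_\tau X.\tag{2.13}$$
Apply (B.1) on balls of radius $c\rho$. Together with (2.13), this gives
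$$\|E\,\mathcal U\|_{\Sigma(2)\setminus\Sigma(1)}\lesssim\omega_\tau\big(\|Wf\|+X\big).\tag{2.14}$$
The same interior estimate shows that
$$\|E\,\mathcal U\|_{(B^4\cap\Omega^\varepsilon)\setminus\Sigma(1)}\lesssim\mathcal O.\tag{2.15}$$

*The bulk.* Let $\chi_\pm$ be the product of $\chi_0$, of the functions $1-\theta(d_i/\rho)$, and of cutoffs equal to $0$ on $O_i^\pm$ and to $1$ outside $2O_i^\pm$. We have $|\nabla^j\chi_\pm|\lesssim\tau^j$ for $j\le2$. Apply Lemma 2.6 (3) to $\chi_\pm w$ and to $\chi_\pm u$. The first estimate controls the source of the second, so
$$
\begin{aligned}
&\tau^{3/2}\|E_\pm\chi_\pm w\|+\tau^{1/2}\|E_\pm\chi_\pm\nabla w\|+\tau^2\|E_\pm\chi_\pm u\|+\tau\|E_\pm\chi_\pm\nabla u\|\\
&\qquad\lesssim\mathcal N(f)+\tau^3\|E_\pm\,\mathcal U\|_{\operatorname{supp}\nabla\chi_\pm}.
\end{aligned}
$$

The support of $\nabla\chi_\pm$ has three parts. The parts in the layers and in $B^4$ are handled by (2.14) and (2.15). On $2O_i^\pm$ we have $E_\pm\le e^{-c\tau m}E$, so this part contributes at most $\omega_\tau X$.

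At a point outside $\Sigma(2)\cup B^4$, choose a sign for which $E_\pm=E$. By Lemma 2.6 (2), $\chi_\pm=1$ there. Adding the two estimates therefore gives
$$X\lesssim\mathcal N(f)+\omega_\tau X+\mathcal O .$$
By (2.8), $X\lesssim\mathcal N(f)+\mathcal O$. Finally, (2.13) and (2.14) yield
$$\mathcal N(u)\lesssim(\tau^{-3/2}+\omega_\tau)X+(\rho^2+\omega_\tau)\mathcal N(f).$$
Since $\rho^2\le\tau^{-3/2}$, this proves (2.12).

**End of the proof of Proposition 2.4.** As $\mathfrak p>2/3$, the factor in front of $\mathcal N(f)$ in (2.12) is at most $1/(2\lambda)$ for small $\varepsilon$. Apply (2.12) to $u,Au,A^2u,\dots$ By (2.11), the remainder $(2\lambda)^{-k}\mathcal N(A^ku)$ tends to zero. Hence $\|u\|\le e^{C\tau}O_\lambda(u)$, with $\tau=\lambda^{\mathfrak p}$. $\square$

### 2.4. Proof of Theorem 2.1

The theorem follows from Proposition 2.4 and the next lemma.

**Lemma 2.8.** *Suppose that $\|u\|\le e^{C_0(\mu_0+\lambda^{\mathfrak p})}O_\lambda(u)$ for all $\lambda\ge1$ and $u\in H_\lambda$. Then $\mathcal K(T)\le\exp(C(T^{-\kappa}+\mu_0))$, where $\kappa=\mathfrak p/(1-\mathfrak p)$ and $C$ depends only on $C_0$ and $\mathfrak p$.*

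**Proof.** Let $\sigma=\lambda^{\mathfrak p}\ge1+\mu_0$ and $t_\lambda=\sigma/\lambda\le1$. We first show that
$$\|u\|\le e^{C\sigma}I,\qquad I:=\|e^{-tA}u\|_{L^2((0,t_\lambda)\times\Omega_c)},\qquad u\in H_\lambda.\tag{2.16}$$

The $L^2(\Omega_c)$-valued function $Z(t)=\int_0^te^{-t'A}u\,dt'$ is entire. Its norm is at most $I$ on $[0,t_\lambda]$, and at most $3e^{3\sigma}\|u\|$ for $|t|\le3t_\lambda$. Apply the two-constants theorem to the subharmonic function $\log\|Z\|$. It gives a universal $\vartheta\in(0,1)$ such that
$$\|Z(t)\|_{\Omega_c}\le I_*:=(3e^{3\sigma}\|u\|)^{1-\vartheta}I^\vartheta,\qquad|t|=2t_\lambda .$$
By Cauchy's inequalities, $\|A^ku\|_{\Omega_c}\le(k+1)!\,t_\lambda^{-k-1}I_*$.

We use this bound for $k\le C'\sigma$, and the bound $\lambda^k\|u\|$ for larger $k$. We get
$$O_\lambda(u)\le e^{C\sigma}I_*+2^{1-C'\sigma}\|u\|.$$
For large $C'$, the last term is absorbed in the hypothesis. Dividing by $\|u\|^{1-\vartheta}$ gives (2.16).

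By duality, a control on $(0,t_\lambda)$ of norm at most $e^{C\sigma}\|u_0\|$ cancels the projection of the state on $H_\lambda$. A free evolution of duration $Bt_\lambda$ then multiplies the norm by at most $e^{-B\sigma}$.

Repeat this with $t_{\lambda_j}=2^{-j}t_0$, so that $\sigma_j=2^{j\kappa}t_0^{-\kappa}$. Choose
$$B=(C+1)(1+2^\kappa),\qquad t_0=\min\Big\{\frac T{2(1+B)},(1+\mu_0)^{-1/\kappa}\Big\}.$$
The successive states satisfy $\|u_{j+1}\|\le e^{-(C+1)\sigma_{j+1}}\|u_j\|$, and the total duration is at most $T$. So the state reaches zero. The total cost is at most $(e^{C\sigma_0}+\sum_{j\ge1}e^{-\sigma_j})\|u_0\|$, and $\sigma_0\lesssim T^{-\kappa}+\mu_0$. $\square$

### 2.5. Local controllability of the Navier–Stokes equations

**Proposition 2.9.** *Suppose that $\mathcal K(t)\le\exp(C_*t^{-\kappa})$ for $0<t\le1$. For $0<T\le1$, there are $\varsigma,C>0$, depending only on $C_*,\kappa,T$, with the following property. If $\|u_0\|\le\varsigma$, there are a control and a Leray–Hopf solution of (2.1) such that*
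$$u(T)=0,\qquad\|F\|_{L^2}+\sup_t\|u(t)\|\le C\|u_0\|.$$

**Proof.** Let a Leray–Hopf solution evolve freely. By the energy inequality, $\|u\|_{H^1}\le C\|u_0\|$ at some time before $T/2$. We restart from that time.

Put $|u|_*=\|(1+A)^{3/8}u\|$. Interpolating between $H\subset L^2(\mathbb T^3)$ and $V\subset L^6(\mathbb T^3)$ gives $\|u\|_{L^4}\le C|u|_*$, with a constant independent of the holes. The spectral theorem then gives, for $t\le1$,
$$|e^{-tA}\nabla\cdot(u\otimes v)|_*\le Ct^{-7/8}|u|_*|v|_*,\qquad|e^{-tA}f|_*\le Ct^{-3/8}\|f\| .$$
Here $\nabla\cdot(u\otimes v)$ and $f$ are viewed in the dual of $V$.

Split a time interval of length $T/2$ into intervals of lengths proportional to $(3/2)^{-j/\kappa}$. Let $y_j$ be the norm $|\cdot|_*$ of the state at the start of the $j$-th interval. On that interval, use a Stokes null control for this state. The control and the Stokes solution are bounded by $C_jy_j$, where $C_j=\exp(C_T(3/2)^j)$.

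If $C_jy_j$ is small, the contraction principle gives a mild solution of (2.1) with $|u|_*\le2C_jy_j$. Its final value is the quadratic Duhamel term alone. After enlarging $C_T$, we get $y_{j+1}\le C_j^2y_j^2$.

Let $B\ge4C_T$ be large and suppose $y_0\le e^{-B}$. By induction,
$$y_j\le y_0\exp\big(-B((3/2)^j-1)\big).$$
Thus every $C_jy_j$ is small, and $\sum_jC_jy_j\le Cy_0$. The solution is continuous with values in $L^4$ and reaches zero. Since $u\otimes u\in L^2_{t,x}$, it satisfies the energy equality. $\square$

### 2.6. Controllability of the Euler equations and correctors

The next lemma is a form of the return method [Cor96, CF96].

**Lemma 2.10.** *Let $P_0,P_1$ have equal volume and let $\eta>0$. There is a smooth divergence-free field $Y(s,x)=\sum_j\beta_j(s)Y_j(x)$, a finite sum with $\beta_j\in C_c^\infty(0,1)$, whose flow $g_s$ has the following properties.*

1. *We have $\partial_sY+Y\cdot\nabla Y+\nabla p_0=f_0$, with $f_0$ smooth and supported in $\Omega_c$.*
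2. *We have $|\{x\in P_0:g_1(x)\notin P_1\}|\le\eta$.*
3. *For every smooth divergence-free $Z_0$ and every smooth $h$, there is a smooth solution of*
$$\partial_sZ+Y\cdot\nabla Z+Z\cdot\nabla Y+\nabla q+h=f_1,\qquad\nabla\cdot Z=0,$$
*with $Z(0)=Z_0$, $Z(1)=0$, and $f_1$ supported in $\Omega_c$.*

**Proof.** Let $\mathcal Y$ be the space of smooth divergence-free fields that coincide, outside a compact subset of $\Omega_c$, with the gradient of a smooth function on $\mathbb T^3$. Their values at any point $x$ span $\mathbb R^3$. This is clear for $x\in\Omega_c$.

For $x\notin\Omega_c$, use the fields $\nabla\Delta^{-1}k-\operatorname{Bog}k$, where $k\in C_c^\infty(B^1)$ has mean zero. Suppose they are all orthogonal at $x$ to some $e\ne0$, and let $\mathcal G$ be the Green function of the torus. Then $y\mapsto e\cdot\nabla\mathcal G(x-y)$ is constant on $B^1$. Being harmonic off $x$, it is constant there. This contradicts its singularity at $x$.

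Let $\mathsf G$ be the group generated by the flows of $\mathcal Y$. Its orbits are open, so it acts transitively. By compactness, there are a finite open cover $(\mathcal V_l)$ of $\mathbb T^3$ and elements $\mathsf g_l\in\mathsf G$ with $\mathsf g_l(\overline{\mathcal V_l})\subset\Omega_c$.

By conjugation, $\mathsf G$ contains the flows of all smooth divergence-free fields supported in one $\mathcal V_l$. Such flows exchange two adjacent cubes of a fine grid, up to a set of arbitrarily small measure [BG03]. Approximate $P_0$ and $P_1$ by unions of equally many cubes, and write a permutation of the cubes as a product of such exchanges. We obtain $\mathsf g_*\in\mathsf G$ that satisfies (2).

Let $Y$ perform $\mathsf g_1$, pause, perform $\mathsf g_1^{-1}$, do the same for each $\mathsf g_l$, and end with $\mathsf g_*$. We take $Y_j\in\mathcal Y$, and we give the $\beta_j$ disjoint supports. Then (2) holds, and (1) follows from Bernoulli's identity.

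For (3), view vector fields as one-forms, and solve
$$\partial_sz+Y\cdot\nabla z+(\nabla Y)^{\mathsf T}z=f-h,\qquad z(0)=Z_0 .$$
In terms of pullbacks, this reads $\partial_s(g_s^*z)=g_s^*(f-h)$. Let $(\pi_l)$ be a partition of unity subordinate to $(\mathcal V_l)$. Let $\varrho_l(s)$ be smooth, of integral one, and supported in the $l$-th pause. Define $f$ by
$$g_s^*f=\sum_l\varrho_l(s)\,\pi_l\Big(-Z_0+\int_0^1g_{s'}^*h\,ds'\Big).$$
Then $f$ is supported in $\Omega_c$, and $z(1)=0$. The operator on the left of the equation for $z$ maps gradients to gradients. So the Leray projection $Z$ of $z$ solves (3), with $f_1=f+(\operatorname{curl}Y)\times Z$. $\square$

We also need correctors, in the manner of [CM82, All90]. Let $y$ be smooth and divergence-free, and let $B_i=B_{\varepsilon/2}(x_i)$. Let $c_i$ minimize the Dirichlet norm among the divergence-free fields of $H^1_0(B_i)$ that equal $y$ on $\mathcal T_i$. Put $c[y]=\sum_ic_i$. This is linear in $y$, and $y-c[y]\in V$.

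**Lemma 2.11.** *If $\mu\le\Lambda$, then for every $e\in V$,*
$$\|\nabla c[y]\|+\varepsilon^{-1}\|c[y]\|\le C_\Lambda\|y\|_{C^1},\qquad\Big|\int\nabla c[y]:\nabla e\Big|\le C_\Lambda\|y\|_{C^1}\big(\|e\|+\varepsilon\|\nabla e\|\big).$$

**Proof.** By (2.2), $\|\nabla c_i\|\lesssim r^{1/2}\|y\|_{C^1}$. There are $O(\varepsilon^{-3})$ holes, so Poincaré's inequality gives the first bound.

In $B_i$, write $e=e'+e''$, where $e'$ solves the homogeneous Stokes system in the whole ball and $e''\in H^1_0(B_i)$. For the Dirichlet product, $c_i$ is orthogonal to $e'$. It is also orthogonal to $e''+Re'$, which vanishes on $\mathcal T_i$. By (2.3),
$$\Big|\int\nabla c_i:\nabla e\Big|=\Big|\int\nabla c_i:\nabla Re'\Big|\lesssim r\varepsilon^{-3/2}\|y\|_{C^1}\big(\|e\|_{B_i}+\varepsilon\|\nabla e\|_{B_i}\big).$$
We sum over $i$ by the Cauchy–Schwarz inequality. $\square$

### 2.7. Proof of Theorem 2.2

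Take $Y$ from Lemma 2.10, with $\eta/4$ in place of $\eta$. Approximate the indicator function of $P_1$ in $L^1$ by a Lipschitz function. Since flows preserve measure, there is $\eta'>0$ such that the Lagrangian conclusion follows from
$$\int_{\mathbb T^3}\operatorname{dist}\big(\Phi(T,x),g_1(x)\big)\,dx\le\eta'.\tag{2.17}$$
Below, $C_Y$ denotes constants that depend only on $Y$.

Suppose the theorem is false. Then there are perforations with $\varepsilon_n\to0$ and $\mu_n\le\Lambda$, and data of norm at most $M$, for which no control of norm at most $n$ works. We construct controls of bounded norm along a subsequence.

**Free evolution.** Fix a small $t_*\le T/4$. A free Leray–Hopf solution $u_n$ is bounded in $H^1$, uniformly in $n$, at some time $t_n\le t_*$. Along a subsequence, $u_n(t_n)\to u_*$ in $L^2(\mathbb T^3)$.

**The friction.** By Lemma 2.11 and the Hahn–Banach theorem,
$$-\int\nabla c_n[Y_j]:\nabla e=\int b_{n,j}\cdot e+\varepsilon_n\int b'_{n,j}:\nabla e,\qquad e\in V,$$
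with $b_{n,j}$ and $b'_{n,j}$ bounded in $L^2$. Along a subsequence, $b_{n,j}\to b_j$ weakly in $L^2$, hence strongly in $H^{-1}(\mathbb T^3)$. Set
$$h_*=-\Delta Y+\sum_j\beta_jb_j.$$

**The fast phase.** Choose a smooth divergence-free $Z_0$ close to $u_*$ in $L^2$. Choose a smooth $h$ close to $h_*$ in $L^2((0,1)\times\mathbb T^3)$. Let $Z,f_1$ be given by Lemma 2.10 (3). For a small $T_0\le T/4$, with time counted from $t_n$, set
$$U=T_0^{-1}Y(t/T_0)+Z(t/T_0),\qquad F=T_0^{-2}f_0(t/T_0)+T_0^{-1}f_1(t/T_0).$$
Continue $u_n$ as a Leray–Hopf solution with force $F$. Put $U_n=U-c_n[U]$ and $e=u_n-U_n$.

For fixed $T_0$, Lemma 2.11 shows that $c_n[U]$ and $c_n[\partial_tU]$ are bounded in $H^1$ and tend to zero in $L^2$. So they tend to zero in $L^3$ and in $L^4$, uniformly in time. In particular, $U_n\otimes U_n-U\otimes U\to0$ in $L^2$.

In the residual $\mathcal R$ of (B.2), the terms of order $T_0^{-2}$ cancel by Lemma 2.10 (1). Those of order $T_0^{-1}$ leave only $h_*-h$. The remaining terms involve $Z$ alone or tend to zero. Hence
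$$|\mathcal R(e)|\le T_0^{-1}\|(h_*-h)(t/T_0)\|\,\|e\|+\big(C_Z+o(1)\big)\|e\|_{H^1},$$
where $C_Z$ is independent of $T_0$ and $n$, and $o(1)$ refers to $n\to\infty$. Integrating by parts in the term containing $c_n[U]$, we also have
$$\Big|\int(e\cdot\nabla U_n)\cdot e\Big|\le\big(C_YT_0^{-1}+C_Z\big)\|e\|^2+o(1)\|e\|_{H^1}^2 .$$
By (B.2) and Grönwall's lemma,
$$\sup_{t\le T_0}\|e(t)\|^2\le C_Ye^{C_ZT_0}\big(\|u_*-Z_0\|^2+\|h_*-h\|_{L^2}^2+C_ZT_0\big)+o(1).$$

Since $U_n(T_0)=0$, the norm of $u_n$ at the end of this phase is as small as we wish. We first choose $Z_0$ and $h$, then $T_0$, and then take $n$ large. The force $F$ does not depend on $n$.

**Coming to rest.** Apply Theorem 2.1 with $\alpha=5/2$, and Proposition 2.9 in time $T/2$. They bring $u_n$ to rest before time $T$, at a bounded cost and with $\sup_t\|u_n\|$ as small as we wish during this last phase.

**The particles.** The mean displacement is at most $Mt_*$ in the first phase, and it is as small as we wish in the last. For the fast phase, we use the stability argument of [HLS25]. Grönwall's lemma and the preservation of measure give
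$$\int\operatorname{dist}\big(\Phi(t_n+T_0),g_1\circ\Phi(t_n)\big)\le C_Y\int_0^{T_0}\|u_n-T_0^{-1}Y(t/T_0)\|\,dt .$$
The right side is at most $C_YT_0(C_Z+\sup\|e\|)+o(1)$. Since $g_1$ is Lipschitz, (2.17) holds when $t_*$ and the subsequent parameters are small enough. This contradicts the choice of the sequence. $\square$

## 3. Uniform controllability in fully perforated domains

We now go above the critical size.

- **Definition of a fully perforated domain.** Let $\varepsilon=1/N$ with $N\in\mathbb N$. The points $x_i$ are the centers of the $N^3$ cubes of side $\varepsilon$, and $\mathcal T_i=x_i+r\mathcal T$.

For $r=\varepsilon^\alpha$, this is the second geometry of [HLS25]. Darcy's law is the homogenized equation when $\alpha<3$. Allaire's Poincaré inequality [All90, Lemma 3.4.1] states that, on each cube $\mathcal Q$ of the grid,
$$\mu\|u\|_{\mathcal Q}^2\lesssim\|\nabla u\|_{\mathcal Q}^2,\qquad u\in V.\tag{3.1}$$

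**Theorem 3.1.** *Let $\alpha>2$. There are $\varepsilon_0,c,C,\kappa>0$ such that the following hold for all fully perforated domains with $r\le\varepsilon^\alpha$, and all $0<T\le1$.*

1. *If $\varepsilon\le\varepsilon_0$, then $\mathcal K(T)\le\exp(CT^{-\kappa}-c\mu T)$.*
2. *For every $M>0$, there are $\varepsilon_1,C'>0$, depending also on $T$ and $M$, with the following property. If $\varepsilon\le\varepsilon_1$ and $u_0\in H$ satisfies $\|u_0\|\le M$, there are a control and a Leray–Hopf solution of (2.1) such that*
$$u(T)=0,\qquad\|F\|_{L^2}\le C'e^{-c\mu T}.$$

For $r=\varepsilon^\alpha$ with $2<\alpha<3$, the cost is therefore $O(\exp(-cT\varepsilon^{\alpha-3}))$. Some assumption on the arrangement is necessary in this range.

**Proposition 3.2.** *Suppose that $\overline{\Omega_c}\ne\mathbb T^3$, that $r\le\varepsilon^2$, and that $r/\varepsilon^3\to\infty$ as $\varepsilon=1/N\to0$. One can delete holes from the fully perforated domain so that $\mathcal K(T)\to\infty$ for every $T$.*

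**Remark 3.3.**

(i) The decay (3.1) alone does not give Theorem 3.1. Combined with Theorem 2.1, it gives the bound $\exp(CT^{-\kappa}+C\mu-c\mu T)$, which is unbounded for small $T$.

(ii) We do not treat $1\le\alpha\le2$. A well must be wider than its hole, while the convexity of $\varphi_0$ can only compensate for wells of width $O(\varepsilon^2)$. We also leave open the partially perforated domains of [HLS25] with $\alpha<3$, where we only have Theorem 2.1.

#### Outlined proof of Theorem 3.1

The term $\mu$ in Proposition 2.4 is harmless for $\lambda\gtrsim\varepsilon^{-2}$. Below this frequency, we replace Step 1 by an argument based on the lattice translations. It is related to the large-scale analyticity of [AKS23]. The other steps are unchanged.

### 3.1. Observation below the frequency of the lattice

**Lemma 3.4.** *There are $c,C>0$ such that $\|u\|\le e^{C\sqrt\lambda}\|u\|_{\Omega_c}$ for all $1\le\lambda\le c\varepsilon^{-2}$ and $u\in H_\lambda$.*

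**Proof.** The translations by $\varepsilon\mathbb Z^3$ commute with $A$. So the complexification of $H_\lambda$ has a basis of normalized eigenfunctions such that
$$e(x+\varepsilon j)=e^{2\pi\mathrm i\varepsilon k\cdot j}e(x),\qquad j\in\mathbb Z^3,$$
for some $k\in\mathbb Z^3$ with $|k_l|\le N/2$. Comparing $e$ with its translate in the direction $l$ gives
$$4\varepsilon|k_l|\le|e^{2\pi\mathrm i\varepsilon k_l}-1|\le\varepsilon\|\nabla e\|\le\varepsilon\sqrt\lambda .$$
Hence, for each $y$ in a fixed cell, $u(y+\varepsilon j)=P_y(\varepsilon j)$. Here $P_y$ is a trigonometric polynomial of degree at most $n=\lceil\sqrt\lambda\rceil$ in each variable.

The set $\Omega_c$ contains a block of $N_1^3$ cells, with $N\lesssim N_1\le N/2$. Choose $c$ so that $2n+1\le N_1$, and let $N_2=\lfloor N_1/(2n+1)\rfloor$. An interval $I$ of $N_1$ consecutive integers contains $N_2$ disjoint arithmetic progressions, each of length $2n+1$ and step $N_2$.

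Let $P$ be a trigonometric polynomial of degree $n$ in one variable. Lagrange interpolation on one of these progressions, with $h=\varepsilon N_2\gtrsim1/n$, gives
$$\sup|P|\le\sum_{l=0}^{2n}\frac{2^{2n}}{(4h)^{2n}\,l!\,(2n-l)!}\max_{\rm nodes}|P|=\frac{h^{-2n}}{(2n)!}\max_{\rm nodes}|P|\le e^{Cn}\max_{\rm nodes}|P|.$$
Square, sum over the progressions, and use $N/N_2\lesssim n$. We obtain
$$\sum_{j=1}^N|P(\varepsilon j)|^2\le e^{Cn}\sum_{j\in I}|P(\varepsilon j)|^2 .$$
We apply this to $P_y$ in each variable, and integrate over $y$. $\square$

### 3.2. Proof of Theorem 3.1

For $\lambda\ge c\varepsilon^{-2}$, we have $\mu\le\varepsilon^{-1}\lesssim\sqrt\lambda$. Proposition 2.4 and Lemma 3.4 thus give $\|u\|\le e^{C\lambda^{\mathfrak p}}O_\lambda(u)$ for all $\lambda\ge1$ and $u\in H_\lambda$. By Lemma 2.8, $\mathcal K(T)\le\exp(CT^{-\kappa})$. Letting the fluid evolve freely until time $T/2$ and using (3.1), we get (1).

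For (2), the Galerkin construction and (3.1) provide a free Leray–Hopf solution with $\|u(T/2)\|\le Me^{-c\mu T}$. If $\mu$ exceeds a constant $\Lambda(T,M)$, Proposition 2.9 applies from time $T/2$ and gives the stated bound. If $\mu\le\Lambda(T,M)$, we apply Theorem 2.2. $\square$

### 3.3. Proof of Proposition 3.2

Take concentric balls $\mathcal B\Subset\mathcal B'$ with $\overline{\mathcal B'}\cap\overline{\Omega_c}=\emptyset$. Keep only the holes whose cells lie in $S=\mathcal B'\setminus\overline{\mathcal B}$. Let $u_0\in C_c^\infty(\mathcal B)$ be divergence-free and nonzero.

The fields $u_\varepsilon=e^{-tA}u_0$ are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. So any sequence of them has a subsequence converging in $C([0,T];L^2)$. By (3.1), the limit vanishes on $S$. It therefore solves the no-slip Stokes system separately in $\mathcal B$ and in $\mathbb T^3\setminus\overline{\mathcal B'}$, with data $u_0$ and $0$. In particular, it vanishes on $(0,T)\times\Omega_c$, and it is nonzero at time $T$. By duality,
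$$\|u_\varepsilon(T)\|\le\mathcal K(T)\|u_\varepsilon\|_{L^2((0,T)\times\Omega_c)},$$
which forces $\mathcal K(T)\to\infty$. $\square$

## Appendix A. Carleman estimates

We work on $\mathbb T^3$ or on $\mathbb R\times\mathbb T^3$. Where $\nabla\varphi\ne0$, put $\mathbf n=\nabla\varphi/|\nabla\varphi|$ and
$$\mathfrak q[\varphi]=\min_{|\xi|=1,\ \xi\perp\mathbf n}\big(\varphi''(\mathbf n,\mathbf n)+\varphi''(\xi,\xi)\big).$$
We call $\varphi$ pseudoconvex where $\nabla\varphi\neq0$ and $\mathfrak q[\varphi]>0$. If $h'>0$ and $\nabla g\ne0$, then
$$\mathfrak q[h(g)]\ge h''|\nabla g|^2-2h'|g''|.\tag{A.1}$$

The following is Hörmander's estimate, in a form that allows the convexity $K$ and the length scale $L$ to vary.

**Lemma A.1.** *Let $z$ be smooth and compactly supported. Suppose that, on its support, $\varphi$ and $K>0$ are smooth, $L>0$, and*
$$\mathfrak q[\varphi]\ge c_0K,\qquad KL\le C_0|\nabla\varphi|,\qquad|\nabla^{j+2}\varphi|+|\nabla^jK|\le C_0KL^{-j}\quad(j=0,1,2).\tag{A.2}$$
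*There is $C=C(c_0,C_0)$ such that, if $\tau L|\nabla\varphi|\ge C$ on the support of $z$, then*
$$\int K\big(\tau^3|\nabla\varphi|^2|z|^2+\tau|\nabla z|^2\big)e^{2\tau\varphi}\le C\int|\Delta z|^2e^{2\tau\varphi}.$$

**Proof.** We may take $z$ real. Let $v=e^{\tau\varphi}z$. Then $e^{\tau\varphi}\Delta z=\mathsf Sv-\mathsf Av$, where
$$\mathsf S=\Delta+\tau^2|\nabla\varphi|^2,\qquad\mathsf A=2\tau\nabla\varphi\cdot\nabla+\tau\Delta\varphi .$$
Integration by parts gives
$$\|\mathsf Sv-\mathsf Av\|^2=\|\mathsf Sv\|^2+\|\mathsf Av\|^2+\int\Big(4\tau\varphi''(\nabla v,\nabla v)+4\tau^3\varphi''(\nabla\varphi,\nabla\varphi)v^2-\tau\Delta^2\varphi\,v^2\Big).$$

Let $\mathfrak m=\varphi''(\mathbf n,\mathbf n)-c_0K/2$. By (A.2), $|\mathfrak m|\le CK$ and $|\Delta\mathfrak m|\le CKL^{-2}$. We have
$$\int\mathfrak m\big(|\nabla v|^2-\tau^2|\nabla\varphi|^2v^2\big)=-\int\mathfrak mv\,\mathsf Sv+\frac12\int\Delta\mathfrak m\,v^2 .$$
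So the integral in the previous identity equals
$$\int\Big(4\tau(\varphi''+\mathfrak mI)(\nabla v,\nabla v)+2c_0\tau^3K|\nabla\varphi|^2v^2+4\tau\mathfrak mv\,\mathsf Sv-\tau(2\Delta\mathfrak m+\Delta^2\varphi)v^2\Big).$$

By pseudoconvexity,
$$(\varphi''+\mathfrak mI)(\xi,\xi)\ge\frac{c_0}4K|\xi|^2-CK(\xi\cdot\mathbf n)^2 .$$
Also $2\tau|\nabla\varphi|\,|\mathbf n\cdot\nabla v|\le|\mathsf Av|+C\tau K|v|$. The possibly negative terms are thus bounded by $\frac12\|\mathsf Sv\|^2$ plus
$$C\int\frac{|\mathsf Av|^2+\tau^3K|\nabla\varphi|^2v^2}{\tau L|\nabla\varphi|}.$$
They are absorbed when $\tau L|\nabla\varphi|$ is large. We conclude with $e^{\tau\varphi}|\nabla z|\le|\nabla v|+\tau|\nabla\varphi||v|$. $\square$

**Lemma A.2.** *Let $\varphi$ be a fixed smooth function with bounded gradient, pseudoconvex near a compact set. Let $z\in H^1$ be supported in that set, with $\Delta z=f+\nabla\cdot\mathsf F$. For large $\tau$,*
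$$\tau^{3/2}\|e^{\tau\varphi}z\|\le C\big(\|e^{\tau\varphi}f\|+\tau\|e^{\tau\varphi}\mathsf F\|\big).$$

**Proof.** Fix $B>2\|\nabla\varphi\|_\infty$, and solve $\Delta z_1-B^2\tau^2z_1=\nabla\cdot\mathsf F$. Testing with $e^{2\tau\varphi}z_1$ gives
$$\tau\|e^{\tau\varphi}z_1\|+\|e^{\tau\varphi}\nabla z_1\|\le C\|e^{\tau\varphi}\mathsf F\|.$$
We have $\Delta(z-z_1)=f-B^2\tau^2z_1$. Let $\chi$ be a fixed cutoff, equal to one near the compact set and supported where $\varphi$ is pseudoconvex. By density, Lemma A.1 applies to $\chi(z-z_1)\in H^2$, with $K=L=1$. The commutator involves only $z_1$, and the estimate follows. $\square$

## Appendix B. Stokes equations and flows

We use two standard facts from [Gal11, Chapters III and IV].

First, on a smooth bounded domain, the Bogovskii operator is a linear right inverse of the divergence on functions of mean zero. It is bounded from $L^2$ to $H^1_0$ and from $H^1_0$ to $H^2_0$, and it preserves smooth compactly supported functions. We use it on balls and annuli, with the bounds given by scaling.

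Second, a weak solution of $-\Delta v+\nabla p=f$, $\nabla\cdot v=0$ in a ball $B_\ell$ satisfies
$$\|\nabla^2v\|_{B_{\ell/2}}+\|\nabla p\|_{B_{\ell/2}}+\ell^{-1}\|\nabla v\|_{B_{\ell/2}}\le C\big(\ell^{-2}\|v\|_{B_\ell}+\|f\|_{B_\ell}\big).\tag{B.1}$$

A Leray–Hopf solution of (2.1) is a weak solution in $C_w([0,T];H)\cap L^2(0,T;V)$ that satisfies the energy inequality between time $0$ and every later time. Such solutions exist by the Galerkin method, and they can be concatenated.

Let $U\in C^1([0,T];V)$ and $e=u-U$. The energy inequality and the weak formulation tested with $U$ give
$$\frac12\|e(t)\|^2+\int_0^t\|\nabla e\|^2\le\frac12\|e(0)\|^2-\int_0^t\Big(\int(e\cdot\nabla U)\cdot e+\mathcal R(e)\Big),\tag{B.2}$$
where
$$\mathcal R(e)=\int(\partial_tU+U\cdot\nabla U-F)\cdot e+\int\nabla U:\nabla e.$$

Extended by zero, $u$ is a divergence-free field in $L^2(0,T;H^1(\mathbb T^3))$. By [DL89], it has a measure-preserving flow $\Phi$, which satisfies $\Phi(t,x)=x+\int_0^tu(s,\Phi(s,x))\,ds$ for almost every $x$. We use only these two properties of $\Phi$.
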